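\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{Solvability of the Martingale Schr\"odinger Bridge Problem\\ for Stochastic Volatility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Martingale Schr\"odinger Bridge (MSB) problem in continuous time. Henry-Labord\`ere proposed it as a way of calibrating a stochastic volatility model to finitely many smiles by changing only the drift of the volatility, under the assumption that its value is finite. For models with volatility of lognormal type, such as SABR and Bergomi, and marginals with square-integrable log-returns, we determine exactly when the value is finite. The calendar spreads must have a square-integrable logarithm, and each marginal density must satisfy an explicit logarithmic Dini condition. The criterion does not depend on the parameters of the model. It is much weaker than smoothness, yet it fails for some densities that lie between two multiples of a lognormal one. When it holds, the bridge is unique and Markov, and Sinkhorn's algorithm with truncated steps converges to it in relative entropy, although no polynomial rate holds in general for the duality gap.
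\end{abstract}

\section{Introduction}
The Martingale Optimal Transport problem \cite{BHP,GHT} optimizes over martingales with prescribed marginal laws, which in finance are read from option prices. Strassen's theorem \cite{Strassen} says when there is anything to optimize over: a martingale with marginals $\nu_1,\dots,\nu_I$ exists exactly when these increase in convex order. For calibration one wants more, namely a martingale that keeps the dynamics of a chosen Stochastic Volatility Model (SVM). Let $P^0$ be the law of the price $S$ and the log-volatility $Y$ in the model
\begin{equation}\label{eq:svm}
dS_t=S_te^{Y_t}dW_t,\qquad dY_t=b(t,Y_t)\,dt+\eta(Y_t)\,dB_t,\qquad (S_0,Y_0)=(1,y_0),
\end{equation}
where $B=\rho W+\bar\rho W^\perp$, $\bar\rho=\sqrt{1-\rho^2}$, and $W,W^\perp$ are independent Brownian motions. Given maturities $0=t_0<t_1<\dots<t_I=T$, Henry-Labord\`ere \cite{HL} takes as calibrated model the solution of the MSB problem
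\begin{equation}\label{eq:msb}
H^*:=\inf\big\{H(P|P^0):\ S\text{ is a $P$-martingale and } S_{t_i}\sim\nu_i\text{ for } i=1,\dots,I\big\}.
\end{equation}
By Girsanov's theorem, a competitor differs from $P^0$ only in the drift of $Y$. The volatility of volatility and the correlation are preserved, which is the main attraction of the method.

This rigidity raises a question that comes before duality or computation: \emph{for which marginals is $H^*$ finite?} The price cannot be pushed in any direction. It can only be sped up or slowed down, through a volatility that keeps fluctuating, and its law must be matched exactly. The calibration theorems in \cite[Section 3]{HL} assume that the value is finite.

Most of the rigorous theory concerns the static problem, known as Entropic Martingale Optimal Transport (EMOT), in which the competitors are one-period martingale couplings. A Sinkhorn algorithm for it appears in \cite{DH}, and Guyon \cite{Guyon} used a variant to calibrate SPX and VIX options jointly. Potentials were constructed by Nutz and Wiesel \cite{NW} on the line and by Carlier, Malamut and Sylvestre \cite{CMS} in higher dimension. Chen, Conforti, Ren and Wang \cite{CCRW}, whose paper is our starting point, state \eqref{eq:msb} as their motivation and pass by discretization to an EMOT problem. They prove exponential convergence of Sinkhorn's algorithm for compactly supported marginals on the line, assuming a martingale coupling with bounded log-density. Exponential convergence in any dimension, again for compact supports, has since been obtained in \cite{KRW} and, for a related scheme, in \cite{BLS}. Continuous-time problems in which the diffusion coefficient may be changed are studied in \cite{BBBL,CCLR}.

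In this paper we solve the finiteness question for the path-space problem \eqref{eq:msb} itself. Our results are the following.
\begin{itemize}
\item We give a necessary and sufficient condition on the marginals for $H^*<\infty$ (Theorem \ref{thm:main}). It plays for \eqref{eq:msb} the role that the convex order plays for martingale transport. It allows any number of maturities, and bounded or unbounded supports.
\item Under this condition the bridge is unique and Markov. It is equivalent to $P^0$ when the densities and the calendar spreads are positive (Theorem \ref{thm:bridge}).
\item Sinkhorn's algorithm on path space, with truncated steps, converges to the bridge whenever the condition holds, and its dual values diverge otherwise (Theorem \ref{thm:sinkhorn}). The exponential rate of the static problem does not carry over to it (Proposition \ref{prop:norate}).
\end{itemize}

Apart from \cite{HL,CCRW}, the closest work is that of Zitridis \cite{Zitridis}, who proves duality formulas for continuous-time MSB problems, including a version with VIX constraints. A duality formula identifies two values without saying whether they are finite. To our knowledge no criterion for finiteness was known, and it had not been observed that finiteness forces regularity of the marginals.

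Section \ref{sec:main} contains the statements, Section \ref{sec:app} applies them to examples, and Section \ref{sec:proofs} gives the proofs. Two standard facts about entropy are verified in the Appendix.

\subsection{Notations}
We write $H(P|R)=\int\log(dP/dR)\,dP$ if $P\ll R$, and $H(P|R)=\infty$ otherwise. The total variation norm is $\|\cdot\|$, the convex order is $\preceq_c$, and $\Unif(Q)$ is the uniform law on an interval $Q$ of length $|Q|$. The call function of a measure $\nu$ is $c_\nu(k)=\int(s-k)^+\nu(ds)$. For laws with the same mean, $\nu\preceq_c\nu'$ is equivalent to $c_\nu\le c_{\nu'}$. We set $\log_-x=\max(-\log x,0)$ and $\log_-0=\infty$. A dyadic interval has the form $(j2^{-k},(j+1)2^{-k})$ with integers $j\ge0$ and $k$. The constant $C$ may change from line to line.

\section{Main Results}\label{sec:main}
Let $(S,Y)$ be the canonical process on $C([0,T];(0,\infty)\times\R)$. The following two assumptions are in force throughout.

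\begin{assumption}\label{ass:model}
We have $|\rho|<1$. The function $b$ is Borel and Lipschitz in $y$ uniformly in $t$, and $b(\cdot,0)$ is bounded. The function $\eta$ is Lipschitz and lies between two positive constants.
\end{assumption}

\begin{assumption}\label{ass:marg}
Each $\nu_i$ is a probability measure on $(0,\infty)$ with mean $1$ and $\int\log^2s\,\nu_i(ds)<\infty$.
\end{assumption}

Let $\M$ be the set of $P\ll P^0$ under which $S$ is a local martingale, and let $\M(\nu)$ be the subset with marginals $\nu_1,\dots,\nu_I$. Under $P\in\M(\nu)$ the price is a true martingale, since $\E S_T=1$. Thus $H^*$ is the infimum of $H(\cdot|P^0)$ over $\M(\nu)$.

The criterion involves two quantities. With $\nu_0=\delta_1$, the \emph{calendar spreads} are the $1$-Lipschitz functions
\[
\Delta_i=c_{\nu_i}-c_{\nu_{i-1}},\qquad i=1,\dots,I.
\]
For a probability measure $\nu$ on $\R$ and $r>0$, put
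\[
\underline\nu_r(x)=\sup\{u\ge0:\ \nu\ge u\,\Leb\text{ on }(x-r,x+r)\},\qquad \omega_\nu(r)=1-\int_\R\underline\nu_r(x)\,dx .
\]
The function $\underline\nu_r$ is upper semicontinuous and $\underline\nu_r\,dx\le\nu$. If $\nu$ has a density, then $\omega_\nu(r)$ is the mass lost when the density is replaced by its essential infimum over the surrounding window of radius $r$. The function $\omega_\nu$ is nondecreasing, with values in $[0,1]$.

\begin{theorem}\label{thm:main}
We have $H^*<\infty$ if and only if, for every $i=1,\dots,I$,
\begin{gather}
\int_0^1\omega_{\nu_i}(r)\,\log\frac1r\;\frac{dr}{r}<\infty,\tag{R}\label{R}\\
\Delta_i\ge0\qquad\text{and}\qquad\int(\log_-\Delta_i)^2\,d(\nu_{i-1}+\nu_i)<\infty.\tag{C}\label{C}
\end{gather}
\end{theorem}

\begin{remark}
The criterion involves neither $b,\eta,\rho,y_0$ nor the maturities. Its form has a simple explanation. To keep the price within a distance $r$, the volatility must fall to order $r$. This means moving $Y$ by $\log(1/r)$ in bounded time, which costs an entropy of order $\log^2(1/r)$. Condition \eqref{R} measures the scale on which the density has to be resolved, and \eqref{C} measures the room the price has to move between two maturities.
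\end{remark}

\begin{theorem}\label{thm:bridge}
Suppose that \eqref{R} and \eqref{C} hold.
\begin{enumerate}
\item[(1)] Problem \eqref{eq:msb} has a unique minimizer $P^*$, and $(S,Y)$ is a Markov process under $P^*$.
\item[(2)] If, on $(0,\infty)$, every $\nu_i$ has a density locally bounded away from zero and every $\Delta_i$ is positive, then $P^*\sim P^0$.
\end{enumerate}
\end{theorem}

We turn to the algorithm. For bounded Borel functions $g=(g_1,\dots,g_I)$, define the dual objective
\begin{equation}\label{eq:dual}
\G(g)=\min_{P\in\M}\Big\{H(P|P^0)+\sum_i\E^P g_i(S_{t_i})\Big\}-\sum_i\int g_i\,d\nu_i .
\end{equation}
The minimum is attained at a unique $P^g$ (see the Appendix). Finding $P^g$ is an exponential hedging problem for a bounded claim \cite{six}, which \cite{HL} solves by a semilinear PDE. It replaces the martingale step of the static algorithm. Starting from $g^0=0$, let $P^n=P^{g^n}$, let $\nu_i^n$ be the law of $S_{t_i}$ under $P^n$, and set
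\begin{equation}\label{eq:alg}
g_i^{n+1}=g_i^n+\frac1I\,w_i^n,\qquad w_i^n=(-1)\vee\Big(\log\frac{d\nu_i^n}{d\nu_i}\Big)\wedge1 .
\end{equation}
Here $d\nu_i^n/d\nu_i\in[0,\infty]$ is the ratio of Borel densities with respect to $\nu_i^n+\nu_i$. For $I=1$ this is Sinkhorn's update, truncated so that the potentials stay bounded.

\begin{theorem}\label{thm:sinkhorn}
The sequence $\G(g^n)$ increases to $H^*\in[0,\infty]$. In particular there is no duality gap, and the sequence is bounded if and only if \eqref{R} and \eqref{C} hold. In that case
\[
H(P^*|P^n)\le H^*-\G(g^n)\longrightarrow0,\qquad \sum_{n\ge0}\sum_{i=1}^I\|\nu_i^n-\nu_i\|^2\le8I H^* .
\]
\end{theorem}

\begin{proposition}\label{prop:norate}
Let $I=1$ and $a>0$. There is a compactly supported $\nu_1$ with $H^*<\infty$ for which $H^*-\G(g^n)$ is not $O(n^{-a})$.
\end{proposition}

\begin{remark}
We do not claim that the dual problem is attained, and we do not analyse the untruncated iteration. Assumption \ref{ass:model} excludes the Heston model, in which low volatility is far more expensive, so that a different criterion should be expected.
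\end{remark}

\section{Applications}\label{sec:app}
\subsection{Calibration of SABR and Bergomi Models}
Assumption \ref{ass:model} covers the lognormal SABR model, which is the numerical example in \cite{HL}, as well as the one-factor Bergomi and exponential Ornstein--Uhlenbeck models.

\paragraph{Densities of bounded variation}
If $\nu$ has a density $m$ of bounded variation, then $m(x)-\underline\nu_r(x)\le|Dm|((x-r,x+r))$ a.e. Hence $\omega_\nu(r)\le2r|Dm|(\R)$ and \eqref{R} holds. This includes all bounded densities with finitely many modes, for which \eqref{C} is therefore the only condition. For example, let the $\nu_i$ be lognormal with strictly increasing positive log-variances. Then $\log_-\Delta_i(k)\le C(1+\log^2k)$. Every model above can therefore be calibrated to these flat smiles by an equivalent change of measure of finite entropy, whatever its correlation in $(-1,1)$.

\paragraph{Several factors}
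Let $b$ also depend on a vector $X$ with $dX=\tilde b(t,Y,X)dt+A\,d(W,W^\perp,W')$. Here $b,\tilde b$ are Lipschitz as in Assumption \ref{ass:model}, $A$ is a constant matrix, and $W'$ is a further independent Brownian motion. Take the entropy on the Wiener space of $(W,W^\perp,W')$. Theorem \ref{thm:main} remains true, because $b$ enters its proof only through Lemma \ref{lem:girsanov}. In the direct half of that lemma, apply Gronwall's inequality to $(Y,X)$. In the converse half, define $X$ by its equation with $dW^\perp$ replaced by $dW^\perp+\alpha\,dt$, where $\alpha=(\beta-b(t,Y,X))/(\bar\rho\eta(Y))$; this equation is still Lipschitz in $X$. The two-factor Bergomi model is covered in this way.

\subsection{Arbitrage-Free Smiles That Cannot Be Calibrated}\label{sec:examples}
In both examples $I=1$.

\paragraph{A bounded perturbation}
Let $\nu^0$ be lognormal with mean $1$. Let $F\subset(0,2)$ be a compact nowhere dense set of positive measure, symmetric about $1$. For $0<\epsilon<1$, let $\nu_1$ be the mixture of $\nu^0$ and the normalized Lebesgue measure on $F$, with weights $1-\epsilon$ and $\epsilon$. Then $\log(d\nu_1/d\nu^0)$ is bounded. However, the complement of $F$ is open and dense, so $\omega_{\nu_1}\ge\epsilon$ and $H^*=\infty$. Two-sided density bounds, on which the static theory of \cite{CCRW} rests, do not ensure feasibility in continuous time.

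\paragraph{The threshold}
For $p>1$, let $\nu_1$ have density proportional to
\begin{equation}\label{eq:spike}
|s-1|^{-1}\,\big|\log|s-1|\big|^{-p}\qquad\text{on }\{|s-1|<e^{-p}\}.
\end{equation}
The density decreases in $|s-1|$, so for small $r$ we have $\omega_{\nu_1}(r)=\nu_1((1-r,1+r))=c|\log r|^{1-p}$. Condition \eqref{C} holds, because on the support $\Delta_1$ dominates a multiple of the squared distance to the endpoints. Thus $H^*<\infty$ exactly when $p>3$, whereas $\nu_1$ has finite differential entropy as soon as $p>2$.

\section{Proof of the Main Results}\label{sec:proofs}
A \emph{controlled process} is a pair $(S,Y)$, defined on any filtered space carrying the Brownian motions $W,W^\perp$, such that
\begin{equation}\label{eq:control}
dS_t=S_te^{Y_t}dW_t,\qquad dY_t=\beta_t\,dt+\eta(Y_t)\,dB_t
\end{equation}
for a progressively measurable control $\beta$. Its \emph{cost} is $\E\int\beta_t^2dt$. If $Y_0$ is deterministic and the cost is finite, then $\E\sup_tY_t^2<\infty$. The next lemma is proved in the Appendix.

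\begin{lemma}\label{lem:girsanov}
A measure $P$ belongs to $\M$ and has $H(P|P^0)<\infty$ if and only if it is the law of a controlled process of finite cost started at $(1,y_0)$. With $\alpha=(\beta-b(t,Y))/(\bar\rho\,\eta(Y))$ we then have $H(P|P^0)\le\frac12\E\int_0^T\alpha_t^2dt$, and equality holds for some realization of $P$.
\end{lemma}

\subsection{Necessity of the criterion}
The point is that the price has a H\"older density as long as the log-volatility is localized. The proof freezes the volatility, as in the parametrix method and in \cite{FP}. Fix smooth functions $\chi_n$ with $1_{[-n,n]}\le\chi_n\le1_{[-n-1,n+1]}$ whose first two derivatives are bounded uniformly in $n$.

\begin{lemma}\label{lem:holder}
Let $0<\tau_0\le\tau\le T$. Suppose that on $[0,\tau]$, with an arbitrary initial law,
\[
d\xi_t=\mu_t\,dt+e^{V_t}dW_t,\qquad dV_t=\gamma_t\,dt+dN_t,
\]
where $|\mu_t|\le e^{2V_t}$, $\E\int_0^\tau\gamma_t^2dt\le K$, and $N$ is a continuous martingale with $d\langle N\rangle_t\le K\,dt$. Then for $n\ge1$ the measure $\E[\chi_n(V_t);\xi_t\in\cdot\,]$ has a density $f^n_t$, and for $t,t'\in[\tau_0,\tau]$
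\[
f_t^n\le e^{Cn},\qquad|f_t^n(z)-f_{t'}^n(z')|\le e^{Cn}\big(|z-z'|^{1/8}+|t-t'|^{1/50}\big),
\]
where $C$ depends only on $K,T,\tau_0$.
\end{lemma}

\begin{proof}
For $0<h\le T$ put
\[
G(h,v,x)=\frac{\chi_n(v)}{\sqrt{2\pi he^{2v}}}\exp\Big(-\frac{x^2}{2he^{2v}}\Big),\qquad
\phi_h(x)=h^{-1/2}\exp\Big(-\frac{x^2}{4he^{2n+2}}\Big).
\]
For $j,l\le2$ and $p\ge1$,
\[
|\partial_x^j\partial_v^lG|\le e^{Cn}h^{-j/2}\phi_h(x)1_{|v|\le n+1},\qquad\|\phi_h\|_{L^p}\le e^{Cn}h^{-(1-1/p)/2}.
\]
Fix $t>0$ and a test function $\varphi$, and apply It\^o's formula to $\int\varphi(z)G(t-r,V_r,z-\xi_r)dz$ for $r\in[0,t]$. Since $\partial_hG=\frac12e^{2v}\partial_x^2G$, the time derivative cancels the second-order term in $\xi$. The remaining drift involves $\gamma\,\partial_vG$, together with $\partial_v^2G$, $\partial_x\partial_vG$ and $\partial_xG$ multiplied by coefficients that are at most $e^{Cn}$ on $\{|V|\le n+1\}$. By Fubini's theorem the density exists and equals
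\begin{equation}\label{eq:duhamel}
f_t^n(z)=\E\,G(t,V_0,z-\xi_0)+\int_0^t\E\,F_r(z)\,dr,
\end{equation}
where, with $h=t-r$ and $j=0,1$,
\[
|\partial_z^jF_r(z)|\le e^{Cn}h^{-j/2}\big(|\gamma_r|+h^{-1/2}\big)1_{|V_r|\le n+1}\,\phi_h(z-\xi_r).
\]
Minkowski's inequality gives, for all $t\in(0,\tau]$,
\[
\|f_t^n\|_{L^2}\le e^{Cn}\Big(t^{-1/4}+\int_0^t(\E|\gamma_r|+h^{-1/2})h^{-1/4}dr\Big)\le e^{Cn}t^{-1/4}.
\]
We now use this bound at time $r$, with $n+1$ in place of $n$. It yields
\[
\E[1_{|V_r|\le n+1}\phi_h(z-\xi_r)]\le e^{Cn}r^{-1/4}h^{-1/4},\qquad
\E[1_{|V_r|\le n+1}\phi_h(z-\xi_r)^2]\le e^{Cn}r^{-1/4}h^{-3/4}.
\]
By the Cauchy--Schwarz inequality and interpolation between $j=0$ and $j=1$, the $C^{1/8}$ norm of $\E F_r$ is at most
\[
e^{Cn}h^{-1/16}\big((\E\gamma_r^2)^{1/2}r^{-1/8}h^{-3/8}+r^{-1/4}h^{-3/4}\big).
\]
For $t\ge\tau_0$ the integral of this over $r\in(0,t)$ is at most $e^{Cn}$, again by Cauchy--Schwarz. So \eqref{eq:duhamel} gives the uniform bound and the regularity in $z$.

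For the regularity in time, let $\varphi_\delta$ be a mollifier of width $\delta\le1$. It\^o's formula for $\chi_n(V)\varphi_\delta(z-\xi)$ gives $|(f^n_t-f^n_{t'})*\varphi_\delta|\le e^{Cn}\delta^{-3}|t-t'|^{1/2}$. Also $|f^n_t-f^n_t*\varphi_\delta|\le e^{Cn}\delta^{1/8}$. When $|t-t'|\le1$, take $\delta=|t-t'|^{4/25}$; otherwise use the uniform bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, necessity]
Take a controlled process of finite cost with marginals $\nu_i$. Constants may depend on this process. Apply Lemma \ref{lem:holder} with $\xi=\log S$, $V=Y$ and $\tau_0=t_1/2$, and put $m_t^n(s)=f_t^n(\log s)/s$. The measure $m_t^n\,ds$ is dominated by the law of $S_t$. On $[t_1/2,T]\times[e^{-n-1},e^{n+1}]$ the function $m^n$ is $\frac1{50}$-H\"older with constant $e^{Cn}$. Moreover, with $A_n=[e^{-n},e^n]$,
\[
\int_{A_n}m_{t_i}^n\,ds\ge1-p_n,\qquad p_n:=P\big(\sup\nolimits_t|Y_t|>n\big)+\sum_jP(|\log S_{t_j}|>n),
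\]
and $\sum_n np_n<\infty$ by square integrability.

For $r\le e^{-n-1}$ we have $\underline{(\nu_i)}_r\ge m^n_{t_i}-e^{Cn}r^{1/50}$ on $A_n$. Hence, for a large constant $K$,
\begin{equation}\label{eq:omega}
\omega_{\nu_i}(e^{-Kn})\le p_n+e^{-n},\qquad n\ge1 .
\end{equation}
Thus $\sum_n n\,\omega_{\nu_i}(e^{-Kn})<\infty$, which is \eqref{R} because $\omega_{\nu_i}$ is monotone.

Let $\varphi\ge0$ be a test function. It\^o's formula for $\int(S_t-k)^+\varphi(k)dk$ and the martingale property give
\[
\int\varphi\,\Delta_i\,dk=\frac12\E\int_{t_{i-1}}^{t_i}\varphi(S_t)S_t^2e^{2Y_t}dt .
\]
Therefore $\Delta_i\ge0$, and $\Delta_i(s)\ge e^{-Cn}\int_{t_{i-1}\vee(t_1/2)}^{t_i}m_t^n(s)\,dt$ for $s\in A_n$. Let $j\in\{i-1,i\}$ with $j\ge1$, and suppose that $s\in A_n$ and $m^n_{t_j}(s)\ge e^{-2n}$. Then $m_t^n(s)\ge e^{-2n}/2$ for $|t-t_j|\le e^{-Cn}$, so $\Delta_i(s)\ge e^{-Kn}$ after enlarging $K$. It follows that
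\[
\nu_j(\Delta_i<e^{-Kn})\le p_n+|A_n|e^{-2n}\le p_n+e^{-n},
\]
so $(\log_-\Delta_i)^2$ is $\nu_j$-integrable. In the remaining case $j=0$ we need $\Delta_1(1)>0$, which holds because $\nu_1\ne\delta_1$ by \eqref{R}.
\end{proof}

\subsection{Confining the price to an interval}
Sufficiency is proved by building a control in three stages. We first confine the price to an interval. We then move it between intervals at a cost that is quadratic in the logarithm of their sizes. Finally we correct its law to be exactly uniform on the last interval. In this subsection and the next, $C$ depends only on $T$ and $\eta$ unless stated otherwise.

For a bounded interval $J=(J_-,J_+)\subset(0,\infty)$ and $S\in J$, define
\[
h_J(s)=\Big(\frac1{s-J_-}+\frac1{J_+-s}\Big)^{-1},\qquad \xi^J=\log\frac{S-J_-}{J_+-S},\qquad V^J=\log\frac{Se^Y}{h_J(S)} .
\]
The function $h=h_J$ increases with $J$. It satisfies $h(s)\le s$, $|h'|\le1$ and $h'^2-hh''=1-2h/|J|\in[\frac12,1]$. Dropping the superscripts, we get from It\^o's formula
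\begin{equation}\label{eq:xiV}
\begin{aligned}
dS&=h(S)e^VdW,\qquad d\xi=e^VdW+\tfrac12\tanh(\xi/2)e^{2V}dt,\\
dV&=(\beta+\psi_1(S)e^{2V})\,dt+\eta(Y)\,dB+\psi_2(S)e^VdW,
\end{aligned}
\end{equation}
where $\psi_1=\frac12(h'^2-hh''-h^2/s^2)$ and $\psi_2=h/s-h'$. Note that $|\psi_1|\le\frac12$ and $|\psi_2|\le2$, whatever $J$ is.

\begin{lemma}[Tracking]\label{lem:track}
Let $S_0\in J$ and $\tau\le T$. Let $\ell:[0,\tau)\to\R$ be locally Lipschitz and known at time $0$, with $\ell(0)=V_0^J$. There is a control under which $S_t\in J$ and $|V_t^J-\ell(t)|<1$ for all $t<\tau$, and such that for every stopping time $\sigma\le\tau$
\[
\E\int_0^\sigma\beta_t^2\,dt\le C\,\E\int_0^\sigma\big(1+\dot\ell^2+e^{4\ell}\big)dt .
\]
\end{lemma}

\begin{proof}
Condition on the initial data. Put $v=V-\ell$ and $\gamma=1+e^{2\ell}$, and use the feedback
\[
\beta=\dot\ell-\psi_1(S)e^{2V}-K_0\gamma\,\frac v{1-v^2}.
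\]
The equation for $(\xi,v)\in\R\times(-1,1)$ has locally Lipschitz coefficients. We have $dv=-K_0\gamma v(1-v^2)^{-1}dt+dN$ with $d\langle N\rangle\le K_1\gamma\,dt$, where $K_1$ depends only on $\eta$. Take $K_0=2K_1+2$. The drift of $\Phi=-\log(1-v^2)$ is then at most
\[
\gamma\,\frac{2K_1-2K_0v^2}{(1-v^2)^2}\le\gamma\Big(C-\frac2{(1-v^2)^2}\Big),
\]
as one sees by treating $v^2\ge\frac12$ and $v^2<\frac12$ separately. Furthermore $|\dot\gamma|\Phi\le2|\dot\ell|\gamma(1-v^2)^{-1}\le\dot\ell^2+\gamma^2(1-v^2)^{-2}$. So the nonnegative process $\gamma\Phi$ starts at $0$ and has drift at most $\dot\ell^2+C\gamma^2-\gamma^2(1-v^2)^{-2}$. By localization, $v$ does not reach $\pm1$, and
\[
\E\int_0^\sigma\gamma^2(1-v^2)^{-2}dt\le C\,\E\int_0^\sigma(\dot\ell^2+\gamma^2)dt .
\]
Since $V$ is locally bounded, $\xi$ does not explode. The bound on $\beta$ follows from its definition.
\end{proof}

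To \emph{hold} the price in $J$ for a time $\tau$ will mean to track the function $\ell$ that goes linearly from $V_0$ to $0$ in time $\tau/(1+e^{2V_0})$ and then vanishes. Given the initial state, Lemma \ref{lem:track} shows that
\begin{equation}\label{eq:hold}
\text{cost}\le C\tau^{-1}\big(1+V_0^2+e^{4V_0}\big),\qquad\int_0^\tau e^{2V_t}dt\le2e^2T,\qquad|V_\tau|\le1 .
\end{equation}
If $|V_0|\le1$, then $|V|\le2$ throughout. If the price starts at the centre of $J$, then $\xi_0=0$, and \eqref{eq:xiV} and \eqref{eq:hold} give $\E e^{18|\xi_\tau|}\le K_*$ for a constant $K_*$ depending only on $T$.

\begin{lemma}\label{lem:density}
Let $0<\tau_0\le\tau\le T$. Suppose that a controlled process stays in $J$ on $[0,\tau]$, and that $|V^J|$, the cost and $\E e^{18|\xi_0^J|}$ are all bounded by $K$. Rescale $J$ affinely to $(-1,1)$. Then $S_\tau$ has a density $q$ on $\R$ whose supremum and $\frac1{17}$-H\"older constant are bounded in terms of $K,\tau_0,T,\eta$ only.
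\end{lemma}

\begin{proof}
By \eqref{eq:xiV} and Lemma \ref{lem:holder} with $n\ge K$, the variable $\xi_\tau$ has a density $f$ with bounded $C^{1/8}$ norm. Also $\E e^{18|\xi_\tau|}\le C$. The H\"older bound forces a mass of at least $f(z)^9/C$ within distance $1$ of $z$, so $f(z)\le Ce^{-2|z|}$. The rescaled price is $u=\tanh(\xi/2)$, and therefore
\[
q(u)=\frac2{1-u^2}\,f\Big(\log\frac{1+u}{1-u}\Big)\le C(1-|u|),\qquad|u|<1.
\]
Let $|u-u'|=r\le1$ and $\kappa=\frac1{17}$. If $|u|,|u'|\le1-r^\kappa$, then $|q(u)-q(u')|\le Cr^{-\kappa}r^{(1-\kappa)/8}+Cr^{1-2\kappa}\le Cr^\kappa$. Otherwise both values are at most $Cr^\kappa$.
\end{proof}

\subsection{Moving between intervals}
A \emph{node} is a pair $(z,D)$ with $0<D\le z$, and we attach to it the interval $J(z,D)=(z-D,z+D)$. Write $J=J(z,D)$. A random state $(S,Y)$ is
\begin{itemize}
\item \emph{ready} at $(z,D)$ if $S\in J$, $\E S=z$ and $V^J\le1$; its \emph{offset} is then $\mathcal O=\E\log^2(Se^Y/D)$;
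\item \emph{settled} at $(z,D)$ if moreover $|V^J|\le1$ and $\E e^{18|\xi^J|}\le K_*$.
\end{itemize}
Holding the price in $J$ from the point $z$ produces a settled state. A settled state has offset at most $C$, because $h_J(S)=D/(2\cosh^2(\xi^J/2))$.

\begin{lemma}[One step]\label{lem:step}
Let the initial state be ready at $(z,D)$ with offset $\mathcal O$. Let $(z\pm D,D_\pm)$ be nodes, let $0<\tau\le T$, and put $L=1+|\log(D_-/D)|+|\log(D_+/D)|$. There are a control on $[0,\tau]$ of cost at most $C\tau^{-3}(L^2+\mathcal O)$, and a random sign taking each value with probability $\frac12$, such that, given the sign $\pm$, the state at time $\tau$ is settled at $(z\pm D,D_\pm)$.
\end{lemma}

\begin{proof}
Let $J=(z-D-D_-,z+D+D_+)$ and $V=V^J$. On $[z-D,z+D]$ we have $\frac12\min(D_-,D_+)\le h_J\le|J|/4$, and so
\begin{equation}\label{eq:hL}
|\log(h_J/D)|\le CL .
\end{equation}
In particular $\E V_0^2\le C(L^2+\mathcal O)$. Also $V_0\le1$, since $J\supset J(z,D)$.

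We track a function $\ell$ that blows up at time $\tau/2$. On $[0,\tau/4]$ it goes linearly from $V_0$ to $\ell_1=\frac12\log(L/\tau)$. On $[\tau/4,\tau/2)$ it equals $\ell_1+\log\lambda(t)$, where $\lambda(t)=\tau/(2\tau-4t)$. Let $\sigma$ be the first time at which $S=z\pm D$, with $\sigma=\tau/2$ if there is none, and let $\theta_t=\int_0^{t\wedge\sigma}e^{2V_r}dr$.

The drift of $-\log h_J(S)$ is $\frac12(h'^2-hh'')e^{2V}\ge\frac14e^{2V}$. With \eqref{eq:hL} this gives $\E[\theta_\sigma-\theta_t|\mathcal F_t]\le CL$ for all $t$. The energy inequality for increasing processes then yields $\E\theta_\sigma^4\le4!\,(CL)^4$. On the other hand, $\dot\lambda=4\lambda^2/\tau$, so
\[
\theta_t\ge\tfrac14e^{-2}L\,(\lambda(t)-1)\qquad\text{for }\tau/4\le t<\sigma .
\]
Hence $\sigma<\tau/2$ a.s., and $\Lambda=\lambda(\sigma\vee\tau/4)$ satisfies $\E\Lambda^4\le C$. Up to time $\sigma$ we have
\[
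|\dot\ell|\le\frac4\tau(|V_0|+|\ell_1|+\Lambda),\qquad e^{4\ell}\le e^4+\frac{L^2\Lambda^4}{\tau^2},\qquad|\ell|\le|V_0|+|\ell_1|+\log\Lambda .
\]
By Lemma \ref{lem:track}, the cost up to $\sigma$ is at most $C\tau^{-2}(L^2+\mathcal O)$. The stopped price is a bounded martingale with mean $z$, so both exit points have probability $\frac12$.

From $\sigma$ to $\tau$, hold the price in $J'=J(z\pm D,D_\pm)$, whose centre is $S_\sigma$. Since $h_J(S_\sigma)\le D_\pm=2h_{J'}(S_\sigma)$, the value $V'=V^{J'}_\sigma$ satisfies $V'\le\ell(\sigma)+2$. By \eqref{eq:hL}, $|V'|\le|\ell(\sigma)|+CL$. Thus $\E[V'^2+e^{4V'}]\le C\tau^{-2}(L^2+\mathcal O)$, and \eqref{eq:hold} completes the proof.
\end{proof}

We shall chain such steps, with random choices in between. Each choice has countably many outcomes and uses a fresh uniform variable, taken from a sequence that is independent of $(W,W^\perp)$ and included in $\mathcal F_0$. The \emph{history} is the list of the choices and signs so far. The current node and the elapsed time are functions of the history, and each step is applied under the conditional law given the history. Under this law the future Brownian increments are independent of the current state, and a fresh choice does not alter the law of that state.

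Call a node $(z,D)$ \emph{dyadic} if $D\in2^{\mathbb Z}$ and $z\in D\mathbb Z$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let the initial state be ready at a dyadic node $(z,D)$ with offset $\mathcal O$, and let $0<\tau\le T$. Let $(Z',D')$ be a random dyadic node with $\frac12(\delta_{z-D}+\delta_{z+D})\preceq_c\mathrm{Law}(Z')$. Put
\[
\Gamma(x,d)=1+|\log(d/D)|+\log(1+|x-z|/D).
\]
There is an a.s.\ finite chain of steps, of total duration at most $\tau$, that ends at a node distributed as $(Z',D')$. Given the history, the final state is settled at that node. The cost is at most $C\tau^{-3}(\mathcal O+\E\,\Gamma(Z',D')^2)$.
\end{lemma}

\begin{proof}
By Strassen's theorem the target law is $\frac12(\pi_-+\pi_+)$, where $\pi_\pm$ is a law on nodes whose mean position is $z\pm D$. A law with mean position $s$ is a mixture of laws with mean position $s$ that charge one or two nodes. This is the randomization in Hall's Skorokhod embedding, see \cite{Obloj}: a pair of nodes on opposite sides of $s$ is weighted in proportion to their masses times their distance. At the start, draw such a component for each of $s=z-D$ and $s=z+D$.

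If the component for $s$ is a single node, the first step uses that node on the side of $s$, and the chain stops on arrival there. Otherwise call its nodes $(x_1,D_1)$ and $(x_2,D_2)$, with $x_1$ the nearer to $s$. Put $d=|s-x_1|$ and $\Gamma_j=\Gamma(x_j,D_j)$. The weight of $x_2$ is $p=d/|x_2-x_1|\le\frac12$. To each $x$ strictly between $x_1$ and $x_2$ assign the node $(x,\mathrm{dist}(x,\{x_1,x_2\}))$. The first step uses the node of $s$, and on arrival there we keep stepping from node to node until $x_1$ or $x_2$ is reached. Each of these later steps ends the walk with probability at least $\frac12$. The walk is a bounded martingale, so it ends at $x_2$ with probability $p$. The final node therefore has the required law.

Since the nodes are dyadic, $\min(D,D_1)\le d\le|x_1-z|+D$. Hence $|\log(d/D)|\le C\Gamma_1$. Note also that $\Gamma_1^2\le2(1-p)\Gamma_1^2$. Giving the first step the duration $\tau/2$, we see from Lemma \ref{lem:step} that its cost obeys the stated bound.

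Split the later steps into two phases. The first phase lasts until the walk is farther than $|x_2-x_1|/4$ from $x_1$, and the second consists of all remaining steps. Give the $j$-th step of each phase the duration $\tau/(8j^2)$, so that the total duration is less than $\tau$. All these steps start from settled states.

The $j$-th step of the first phase takes place with probability at most $2^{1-j}$. It has radius $2^{j-1}d$, and its two successors have radii $D_1$ and $2^jd$. Thus $L\le C(\Gamma_1+j)$, and the phase costs at most
\[
C\tau^{-3}\sum_jj^62^{-j}(\Gamma_1+j)^2\le C\tau^{-3}\Gamma_1^2 .
\]
By the maximal inequality, the second phase is entered with probability at most $4p$. All positions lie in the lattice $\min(D,D_1,D_2)\mathbb Z$, so all radii lie between $\min(D,D_1,D_2)$ and $\max(|x_2-x_1|,D_1,D_2)$. Thus $L\le C(\Gamma_1+\Gamma_2)$, and the phase costs at most $C\tau^{-3}p\,(\Gamma_1+\Gamma_2)^2$.

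Together the two phases cost at most $C\tau^{-3}((1-p)\Gamma_1^2+p\Gamma_2^2)$. Averaging over the components and the two sides finishes the proof.
\end{proof}

The law of a settled state is not explicit. The next lemma turns it into an exactly uniform law, by repeatedly splitting off a fixed fraction of the mass as in Doeblin's coupling argument. For a dyadic interval $Q=(Z-R,Z+R)$, call the dyadic node $(Z,R/8)$ its \emph{inner node}.

\begin{lemma}[Exact law]\label{lem:uniform}
Let $0<\tau_0\le\tau\le T$, and let the initial state be settled at the inner node of a dyadic interval $Q$. There is a control on $[0,\tau]$ such that $S_\tau\sim\Unif(Q)$ and $V^Q_\tau\le1$. Its cost is bounded in terms of $\tau_0,T,\eta$ only.
\end{lemma}

\begin{proof}
We proceed in rounds $k=1,2,\dots$. At the start of round $k$ the elapsed time is at most $\tau/2$ and, given the history, the state is settled at the inner node of a dyadic interval $Q^{(k)}\subset Q$, with $Q^{(1)}=Q$. Use affine coordinates in which $Q^{(k)}=(-1,1)$.

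Let $q$ be the conditional density that $S_\tau$ would have if we held the price in $(-\frac18,\frac18)$ for all the remaining time. It has mean zero. By \eqref{eq:hold} and Lemma \ref{lem:density}, its supremum and its $\frac1{17}$-H\"older constant are at most some $C_1\ge1$ that depends only on $\tau_0,T,\eta$. With $\epsilon=1/(4C_1)$, the function
\[
f=\frac{\frac12-\epsilon q}{1-\epsilon}\qquad\text{on }(-1,1)
\]
is a probability density with mean zero, bounded by $1$, and with H\"older constant at most $1$.

For $j\ge3$, let $f_j$ equal the infimum of $f$ on each dyadic subinterval of radius $2^{-j}$, and let $f_2=0$. The series $f=\sum_{j\ge3}(f_j-f_{j-1})$ writes $f$ as a mixture of the laws $\Unif(Q')$, for a random dyadic interval $Q'$ with centre $Z'$ and radius $R'\le\frac18$. Moreover $P(R'<2^{-j})\le C2^{-j/17}$, so $\E\log^2R'\le C$.

Since $f\le1$, we have $\int|u-x|f(u)du\ge\frac14$ for every $x$. Hence $\E|Z'-x|\ge\frac18$. Also $\E|Z'-x|\ge|x|$, because $\E Z'=0$. These two inequalities say that $\frac12(\delta_{-1/8}+\delta_{1/8})\preceq_c\mathrm{Law}(Z')$.

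Now toss a coin. With probability $\epsilon$, hold the price in $(-\frac18,\frac18)$ until time $\tau$. Otherwise, use Lemma \ref{lem:transfer} to reach the inner node of an interval $Q^{(k+1)}$ distributed as $Q'$, within time $\tau/(4k^2)$, and start the next round. These durations sum to less than $\tau/2$. Round $k$ takes place with probability $(1-\epsilon)^{k-1}$ and then costs at most $Ck^6$, so the total cost is bounded.

Given the history at the start of round $k$,
\[
\Unif(Q^{(k)})=\epsilon\,q\,du+(1-\epsilon)\,\E\,\Unif(Q').
\]
By induction, $\Unif(Q)$ is the law of $S_\tau$ restricted to the event that the final hold begins within $k$ rounds, plus a measure of mass $(1-\epsilon)^k$. Letting $k\to\infty$ gives $S_\tau\sim\Unif(Q)$. The final hold takes place in some $J\subset Q$, so $V_\tau^Q\le V^J_\tau\le1$.
\end{proof}

\subsection{Sufficiency of the criterion}
\begin{proof}[Proof of Theorem \ref{thm:main}, sufficiency]
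Assume \eqref{R} and \eqref{C}.

\smallskip\noindent\textit{1. Decomposition of the marginals.}
Put $\varrho_i=\frac12\min(\Delta_i,\Delta_{i+1})$ for $1\le i<I$, and $\varrho_I=\frac12\Delta_I$. These functions are $1$-Lipschitz, bounded by $\frac12$, and vanish on $(-\infty,0]$. Fix $i$, and call a dyadic interval $Q$ \emph{small} if $|Q|\le\varrho_i$ on $Q$. Define $f_k$ on each small interval $Q$ of length $2^{-k}$ as the largest constant $u$ such that $\nu_i\ge u\,\Leb$ on $Q$, and let $f_k=0$ elsewhere. Halves of small intervals are small, so $f_k$ increases a.e.\ with $k$, starting from $f_0=0$. Also $f_k\,dx\le\nu_i$.

If $\varrho_i(x)\ge2^{1-k}$, then the dyadic interval of length $2^{-k}$ containing $x$ is small, and it lies within distance $2^{-k}$ of $x$. So $f_k(x)\ge\underline{(\nu_i)}_{2^{-k}}(x)$ for a.e.\ such $x$. Therefore
\[
1-\int f_k\,dx\le\omega_{\nu_i}(2^{-k})+\nu_i(\varrho_i<2^{1-k}).
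\]
By \eqref{R} and \eqref{C}, the right side multiplied by $k$ is summable. The series $\sum_k(f_k-f_{k-1})$ thus provides a random small dyadic interval $Q_i=(Z_i-R_i,Z_i+R_i)$ with
\[
\nu_i=\E\,\Unif(Q_i),\qquad\E\log^2R_i<\infty .
\]
For $i=0$, take $Z_0=1$ and a power of two $R_0\le\Delta_1(1)/5$, which is possible by \eqref{C}. Then $Q_0=J(1,R_0)$ satisfies $|Q_0|\le\frac12\Delta_1$ on $Q_0$.

\smallskip\noindent\textit{2. Convex order.}
Let $\nu_i^-$ be the law of $Z_i$, and let $\nu_i^+$ be the law of $Z_i\pm R_i$ with a fair independent sign. Consider the Dirac mass at the centre of an interval $Q$, the uniform law on $Q$, and the symmetric law on its endpoints. Their call functions agree outside $Q$ and differ by at most $|Q|$ on $Q$. Hence, for $i=1,\dots,I$,
\[
c_{\nu_{i-1}^+}\le c_{\nu_{i-1}}+\tfrac12\Delta_i=c_{\nu_i}-\tfrac12\Delta_i\le c_{\nu_i^-}.
\]
By Strassen's theorem we can couple $Q_{i-1}$ and $Q_i$ in such a way that, given $Q_{i-1}$, the law of $Z_i$ dominates $\frac12(\delta_{Z_{i-1}-R_{i-1}}+\delta_{Z_{i-1}+R_{i-1}})$ in convex order.

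\smallskip\noindent\textit{3. The control.}
Hold the price in $Q_0$ during $[0,t_1/4]$. This has finite cost and leaves the state settled at $(Z_0,R_0)$.

Suppose that a control of finite cost has been built up to time $t_{i-1}$ (up to $t_1/4$ if $i=1$), and that, given $Q_{i-1}$, the state is ready at the dyadic node $(Z_{i-1},R_{i-1})$. The expected offset is finite, because $\log S$, $Y$ and $\log R_{i-1}$ are square integrable. Condition on $Q_{i-1}$ and start a new history. By Step 2 and Lemma \ref{lem:transfer}, we reach the inner node of $Q_i$ within time $(t_i-t_{i-1})/2$. The cost is finite, since
\[
\E\big[\log^2R_{i-1}+\log^2R_i+\log^2(1+|Z_i-Z_{i-1}|)\big]<\infty .
\]
At least $(t_i-t_{i-1})/4$ remains before $t_i$, and we use this time to apply Lemma \ref{lem:uniform}. Given $Q_i$, the price $S_{t_i}$ is then uniform on $Q_i$ and $V^{Q_i}_{t_i}\le1$. So $S_{t_i}\sim\nu_i$, and the state is ready at $(Z_i,R_i)$ given $Q_i$. This completes the induction.

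Almost every path consists of finitely many pieces, so we have built a controlled process of finite cost with the required marginals. Lemma \ref{lem:girsanov} gives $H^*<\infty$.
\end{proof}

\subsection{Properties of the bridge}
\begin{proof}[Proof of Theorem \ref{thm:bridge}]
(1) The set $\M(\nu)$ is convex and closed in total variation. Csisz\'ar's theorem, recalled in the Appendix, gives a unique minimizer $P^*$.

The Markov property follows as for classical bridges \cite{Leonard}. Fix $t$, and let $P'$ be obtained from $P^*$ by replacing the conditional law of the future given $\mathcal F_t$ by its conditional law given $(S_t,Y_t)$. Since $P^0$ is Markov, the chain rule and the convexity of the entropy give $H(P'|P^0)\le H(P^*|P^0)$. The marginals are unchanged. The price remains a martingale, because under $P^*$ it is a martingale on $[t,T]$ in the filtration generated by the path after time $t$. By uniqueness, $P'=P^*$.

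(2) Fix $n>|y_0|$. Let $\sigma$ be the first time at which $\max(|\log S|,|Y|)=n$, and let $J=(e^{-n-1},e^{n+1})$. Follow the reference dynamics until $\sigma$, and afterwards track the constant $V^J_\sigma$. The resulting law $\tilde P\in\M$ has finite entropy, and it agrees with $P^0$ on the event $\{\sigma>T\}$. By Lemma \ref{lem:density}, its marginals $\tilde\nu_i$ have bounded $\frac1{17}$-H\"older densities supported in $\bar J$. Their calendar spreads are bounded and vanish outside $J$.

For small $\epsilon>0$, the measures $\nu_i'=(\nu_i-\epsilon\tilde\nu_i)/(1-\epsilon)$ are therefore probability measures with mean $1$, and they satisfy
\[
\nu_i'\le2\nu_i,\qquad\Delta_i'\ge\tfrac12\Delta_i,\qquad\omega_{\nu_i'}(r)\le2\omega_{\nu_i}(r)+Cr^{1/17}\quad(r\le1).
\]
By Theorem \ref{thm:main} there is $P'\in\M(\nu')$ of finite entropy. Then $P=\epsilon\tilde P+(1-\epsilon)P'$ belongs to $\M(\nu)$ and has finite entropy, so \eqref{eq:csiszar} gives $P\ll P^*$. Thus the restriction of $P^0$ to $\{\sigma>T\}$ is absolutely continuous with respect to $P^*$. Let $n\to\infty$.
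\end{proof}

\subsection{Convergence of Sinkhorn's algorithm}
We use the following inequality from the Appendix. For bounded $g$ and all $P\in\M$,
\begin{equation}\label{eq:pyth}
H(P|P^0)+\sum_i\Big(\E^Pg_i(S_{t_i})-\int g_i\,d\nu_i\Big)\ge\G(g)+H(P|P^g).
\end{equation}
In particular $\G(g)\le H^*$, and $H(P^*|P^g)\le H^*-\G(g)$ when $H^*<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:sinkhorn}]
Let $p$ and $q=1-p$ be the densities of $\nu_i^n$ and $\nu_i$ with respect to $\nu_i^n+\nu_i$. Put $\zeta_i^n=p-q$ and
\[
e_n^2=\sum_i\int(\zeta_i^n)^2\,d(\nu_i^n+\nu_i).
\]
Then $\sum_i\|\nu_i^n-\nu_i\|^2\le2e_n^2$ and $|w_i^n|\le3|\zeta_i^n|$.

\smallskip\noindent\textit{1. Ascent.}
Let $U=\frac1I\sum_iw_i^n(S_{t_i})$. For every $P$ we have $H(P|P^n)+\E^PU\ge-\log\E^{P^n}e^{-U}\ge1-\E^{P^n}e^{-U}$. Combining this with \eqref{eq:pyth} and the convexity of the exponential gives
\[
\G(g^{n+1})-\G(g^n)\ge\frac1I\sum_i\int\big[p\,(1-e^{-w_i^n})-q\,w_i^n\big]\,d(\nu_i^n+\nu_i).
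\]
The value $w_i^n$ maximizes the bracket over $[-1,1]$. On this interval $1-e^{-w}\ge w-\frac34w^2$, so the choice $w=\zeta_i^n$ already gives at least $\frac14(\zeta_i^n)^2$. Since $\G(0)=0$, the limit $\G^\infty=\lim_n\G(g^n)$ exists and
\[
\sum_ne_n^2\le4I\,\G^\infty\le4IH^* .
\]

\smallskip\noindent\textit{2. Identification of the limit.}
It remains to show that $H^*\le\G^\infty$ when $\G^\infty<\infty$. We use a subsequence argument in the manner of \cite{BD}. By \eqref{eq:dual} and \eqref{eq:alg},
\[
H(P^n|P^0)=\G(g^n)-\frac1I\sum_i\sum_{k<n}\int w_i^k\,d(\nu_i^n-\nu_i).
\]
We have $1\le4q+4(\zeta_i^n)^2$, because $\zeta_i^n>\frac12$ wherever $q<\frac14$. Using also $|w_i^k|\le1$ and $|w_i^k|\le3|\zeta_i^k|$, we get $\int(w_i^k)^2d(\nu_i^n+\nu_i)\le36e_k^2+4e_n^2$. By the Cauchy--Schwarz inequality,
\[
|H(P^n|P^0)-\G(g^n)|\le e_n\sum_{k<n}(6e_k+2e_n)\le C\sqrt n\,e_n+2ne_n^2 .
\]
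As $\sum_n e_n^2<\infty$, we have $ne_n^2\to0$ along a subsequence, and there $H(P^n|P^0)\to\G^\infty$. The densities $dP^n/dP^0$ are then uniformly integrable, so a further subsequence converges weakly in $L^1(P^0)$. The limit $P$ lies in $\M$, which is convex and closed. It has the marginals $\nu_i$ because $e_n\to0$. By lower semicontinuity, $H^*\le H(P|P^0)\le\G^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norate}]
Take the density \eqref{eq:spike} with $p=3+a$. Then $H^*<\infty$ and $\omega_{\nu_1}(r)=c|\log r|^{-2-a}$ for small $r$. Suppose that $H^*-\G(g^n)\le Cn^{-a}$.

Realize $P^*$ with $H^*=\frac12\E\int_0^T\alpha^2dt$. For large $k$, let $\sigma_k$ be the first time at which $|Y|=k$, capped at $T$, and let $\pi(k)=P^*(\sup_t|Y_t|\ge k)$. Switching $\alpha$ off after $\sigma_k$ gives an element of $\M$ whose terminal law is within $2\pi(k)$ of $\nu_1$ in total variation norm. Use it as a competitor in \eqref{eq:dual}. Since $|g^n|\le n$, we obtain
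\[
\frac12\E\int_{\sigma_k}^T\alpha^2dt\le Cn^{-a}+2n\,\pi(k).
\]
By Gronwall's inequality there is $K>1$ such that $\sup_t|Y_t|\le\frac K2(k+X)$, where
\[
X=\int_{\sigma_k}^T|\alpha|\,dt+\sup_{t\ge\sigma_k}\Big|\int_{\sigma_k}^t\eta(Y)\,dB\Big|.
\]
Chebyshev's and Doob's inequalities give $k^2\pi(Kk)\le\E X^2\le C(n^{-a}+n\,\pi(k))$ for all $n\ge1$. Choose $n=\lceil\epsilon k^2\rceil$, with $\epsilon$ so small that for large $k$
\[
\pi(Kk)\le C_\epsilon k^{-2-2a}+\tfrac12K^{-2-2a}\pi(k).
\]
Iterating yields $\pi(k)=O(k^{-2-2a})$. Since $\log S_T$ is bounded, \eqref{eq:omega} now gives $\omega_{\nu_1}(r)=O(|\log r|^{-2-2a})$, a contradiction.
\end{proof}

\section*{Appendix}
\subsection*{Entropy and control of the volatility}
We use F\"ollmer's theorem \cite{Follmer} in the form given in \cite{Lehec}. On any filtered space, the law of a Brownian motion plus $\int u\,dt$, with $u$ progressively measurable, has entropy at most $\frac12\E\int|u|^2dt$ with respect to Wiener measure. Every law of finite entropy arises in this way on the canonical space, with equality.

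\begin{proof}[Proof of Lemma \ref{lem:girsanov}]
Under $P^0$, the pairs $(S,Y)$ and $(W,W^\perp)$ are adapted functions of each other. So if $H(P|P^0)<\infty$, the two driving noises acquire under $P$ drifts $\alpha'$ and $\alpha$ with $H(P|P^0)=\frac12\E\int(\alpha'^2+\alpha^2)dt$. If $S$ is a local martingale, then $\alpha'=0$, and \eqref{eq:control} holds with $\beta=b+\bar\rho\eta\alpha$. Gronwall's inequality gives $\E\sup_t Y_t^2<\infty$, so the cost is finite.

Conversely, take a controlled process of finite cost. Then $\E\sup_t Y_t^2<\infty$, so $\E\int\alpha^2dt<\infty$. The pair $(S,Y)$ solves \eqref{eq:svm} driven by $(W,W^\perp+\int\alpha\,dt)$, whose law has entropy at most $\frac12\E\int\alpha^2dt$. By pathwise uniqueness, $(S,Y)$ is the image of this noise under the solution map, and taking images does not increase relative entropy. Finally, the continuous local martingale $S$ remains one in the filtration of $(S,Y)$.
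\end{proof}

\subsection*{Existence of the entropic projections}
Csisz\'ar's theorem \cite[Theorems 2.1 and 2.2]{Csiszar} states the following. Let $\mathcal E$ be a convex set of probability measures, closed in total variation, on which $H(\cdot|R)$ is not identically infinite. Then $H(\cdot|R)$ has a unique minimizer $R^*$ on $\mathcal E$, and
\begin{equation}\label{eq:csiszar}
H(P|R)\ge H(P|R^*)+H(R^*|R)\qquad\text{for all }P\in\mathcal E .
\end{equation}
A measure $P\ll P^0$ lies in $\M$ exactly when $S$, stopped on reaching any given level, is a $P$-martingale. These are linear constraints with bounded test functions, so $\M$ and $\M(\nu)$ are convex and closed. Apply the theorem to $\mathcal E=\M$, which contains $P^0$, with $dR/dP^0$ proportional to $\exp(-\sum_ig_i(S_{t_i}))$. This gives the existence and uniqueness of $P^g$, and \eqref{eq:csiszar} becomes \eqref{eq:pyth}.

\begin{thebibliography}{99}
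\bibitem{BBBL} J. Backhoff, M. Beiglb\"ock, G. Bifronte and A. Ley. Bridging classical and martingale Schr\"odinger bridges. arXiv:2604.01299, 2026.
\bibitem{BHP} M. Beiglb\"ock, P. Henry-Labord\`ere and F. Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.}, 17:477--501, 2013.
\bibitem{BLS} G. Bifronte, A. Ley and M. Sylvestre. On the linear convergence of SISTA for entropic martingale optimal transport. arXiv:2610.26504, 2026.
\bibitem{BD} J. P. Boyle and R. L. Dykstra. A method for finding projections onto the intersection of convex sets in Hilbert spaces. In \emph{Advances in Order Restricted Statistical Inference}, pages 28--47. Springer, 1986.
\bibitem{CMS} G. Carlier, H. Malamut and M. Sylvestre. Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization. arXiv:2511.16211, 2025.
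\bibitem{CCLR} J.-F. Chassagneux, S. Cr\'epey, G. Loeper and J. Ruelland. Well-posedness of semimartingale optimal transport with partial marginal constraints for model calibration. arXiv:2611.17902, 2026.
\bibitem{CCRW} F. Chen, G. Conforti, Z. Ren and X. Wang. Convergence of Sinkhorn's algorithm for entropic martingale optimal transport problem. arXiv:2407.14186, 2024.
\bibitem{Csiszar} I. Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.}, 3:146--158, 1975.
\bibitem{DH} H. De March and P. Henry-Labord\`ere. Building arbitrage-free implied volatility: Sinkhorn's algorithm and variants. arXiv:1902.04456, 2019.
\bibitem{six} F. Delbaen, P. Grandits, T. Rheinl\"ander, D. Samperi, M. Schweizer and C. Stricker. Exponential hedging and entropic penalties. \emph{Math. Finance}, 12:99--123, 2002.
\bibitem{Follmer} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, pages 156--163. Springer, 1985.
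\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli}, 16:343--360, 2010.
\bibitem{GHT} A. Galichon, P. Henry-Labord\`ere and N. Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.}, 24:312--336, 2014.
\bibitem{Guyon} J. Guyon. Dispersion-constrained martingale Schr\"odinger problems and the exact joint S\&P 500/VIX smile calibration puzzle. \emph{Finance Stoch.}, 28:27--79, 2024.
\bibitem{HL} P. Henry-Labord\`ere. From (martingale) Schr\"odinger bridges to a new class of stochastic volatility models. arXiv:1904.04554, 2019.
\bibitem{KRW} A. Kazeykina, Z. Ren and H. Wang. Exponential convergence of Sinkhorn algorithm for entropy martingale optimal transport. arXiv:2609.18850, 2026.
\bibitem{Lehec} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899, 2013.
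\bibitem{Leonard} C. L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.}, 34:1533--1574, 2014.
\bibitem{NW} M. Nutz and J. Wiesel. On the martingale Schr\"odinger bridge between two distributions. arXiv:2401.05209, 2024.
\bibitem{Obloj} J. Ob{\l}\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab. Surv.}, 1:321--392, 2004.
\bibitem{Strassen} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.}, 36:423--439, 1965.
\bibitem{Zitridis} A. Zitridis. Martingale optimal transport and martingale Schr\"odinger bridges for calibration of stochastic volatility models. arXiv:2510.10860, 2025.
\end{thebibliography}
\end{document}
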